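\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title[The Khudaverdian--Voronov problems]{On $p|q$-homomorphisms and\\
the Khudaverdian--Voronov problems on generalized symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\def\co{\colon\thinspace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
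\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\idn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

By a theorem of Gelfand and Kolmogorov~\cite{GK} dating from 1939, a
compact Hausdorff space $X$ is cut out in the algebraic dual of the
real algebra $C(X)$ by the equations $\f(1)=1$, $\f(a^2)=\f(a)^2$.
Buchstaber and Rees~\cite{BR1,BR2} found equations that cut out the
symmetric power $\Sym^nX$ in the same space. Their solutions are
called $n$-homomorphisms, and the underlying algebraic fact is that
$n$-homomorphisms $A\to B$ of commutative algebras correspond
bijectively to homomorphisms $S^nA\to B$. Khudaverdian and
Voronov~\cite{KV,KVshort} gave a short proof of this fact. They also
proposed to admit points of negative multiplicity, and for this
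purpose defined spaces $\Sym^{p|q}X$, algebras $S^{p|q}A$ and
$p|q$-homomorphisms.

Two problems were left open in~\cite{KV}. Does every
$p|q$-homomorphism $C(X)\to\RR$ come from a point of $\Sym^{p|q}X$?
Do $p|q$-homomorphisms $A\to B$ correspond bijectively to
homomorphisms $S^{p|q}A\to B$? The first is recorded as unsolved in
the 2022 version of the survey~\cite{KVsurvey}. For the second, only
special cases are announced in~\cite{KV}. The closest results known
to us concern one variable: $S^{p|q}\kk[t]$ is the algebra of
supersymmetric polynomials, whose generators were found by
Stembridge~\cite{St} and whose spectrum, together with that of its
Laurent analog, was described by Musson~\cite{Mu}.

In this note we solve both problems. The answer to the first is yes,
and one equation for each $a$ suffices. The answer to the second is
yes for every $A$ if $B$ is seminormal, and for every $A$ and $B$ if
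the maps are nondegenerate. Without restrictions it is no, and we find
all finitely generated $A$ for which it is yes for every $B$.

We work over a field $\kk$ of characteristic zero. Unless stated
otherwise, algebras are commutative, associative and unital, and
$A\neq0$. The \emph{characteristic function}~\cite{KV} of a linear map
$\f\co A\to B$ is
\[
 R(\f,a,z)=\exp\f\bigl(\ln(1+az)\bigr)=\sum_{n\geq0}\psi_n(\f,a)z^n ;
\]
we put $\psi_n=0$ for $n<0$. The map $\f$ is an
\emph{$n$-homomorphism} if $\f(1)=n$ and $R$ is always a polynomial of
degree $\leq n$. It is a \emph{$p|q$-homomorphism} if it satisfies the
Khudaverdian--Voronov equations
\begin{equation}\label{all}
 \f(1)=p-q,\qquad \det\bigl(\psi_{n+i+j}(\f,a)\bigr)_{i,j=0}^{q}=0
 \quad(a\in A,\ n\geq p-q+1).
\end{equation}
The determinants vanish whenever $R=P/Q$ with $P,Q\in1+zB[z]$ of
degrees $\leq p$ and $\leq q$, and if $B$ is a field, every solution
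of~\eqref{all} has such characteristic functions. (For other $B$, see
the Remark in \S\ref{s.counter}.) Put
\[
 D_{p,q}(\f,a)=\det\bigl(\psi_{p+i-j}(\f,a)\bigr)_{i,j=1}^{q},
\]
so that $D_{p,0}=D_{0,q}=1$. If only the first determinant
in~\eqref{all} is kept, the system becomes
\begin{equation}\label{one}
 \f(1)=p-q,\qquad D_{p+1,q+1}(\f,a)=0\quad(a\in A).
\end{equation}
For $q=0$ these are the equations of Buchstaber and Rees.

\begin{thmA}
For all $A$ and $B$, the systems \eqref{all} and \eqref{one} are
equivalent.
\end{thmA}

The space $\Sym^{p|q}X$ is the quotient of $X^p\times X^q$ in which a
tuple $(x_1,\dots,x_p;y_1,\dots,y_q)$ is taken up to $S_p\times S_q$,
and a pair of equal points $x_i=y_j$ may be replaced by any other
pair of equal points.

\begin{thmB}
Let $X\neq\varnothing$ be compact and Hausdorff. The map sending a
tuple to the functional $a\mapsto\sum a(x_i)-\sum a(y_j)$ is a
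homeomorphism of $\Sym^{p|q}X$ onto the set of solutions
of~\eqref{one} in $C(X)^*$, with the topology of pointwise
convergence.
\end{thmB}

No continuity of the functionals is assumed. It follows that
$p|q$-homomorphisms $C(X)\to C(Y)$ are the same as continuous maps
$Y\to\Sym^{p|q}X$.

We pass to algebras. We write elements of $A^{\otimes(p+q)}$ as
functions of $x_1,\dots,x_p$, $y_1,\dots,y_q$; thus $a(x_i)$ has $a$
in the $i$-th place and $1$ elsewhere. For $p,q\geq1$, let
$\mu\co S^pA\otimes S^qA\to S^{p-1}A\otimes S^{q-1}A\otimes A$ be the
substitution $x_p=y_q$, that is, multiplication of these two tensor
factors. Then
$S^{p|q}A=\mu^{-1}(S^{p-1}A\otimes S^{q-1}A\otimes1)$. For $pq=0$ we
set $S^{p|q}A=S^pA\otimes S^qA$. The map
\[
 \Delta\co A\to S^{p|q}A,\qquad \Delta(a)=\sum_ia(x_i)-\sum_ja(y_j),
\]
is a $p|q$-homomorphism, and the second problem concerns the map
\begin{equation}\label{corr}
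 \Hom(S^{p|q}A,B)\to\{\text{$p|q$-homomorphisms }A\to B\},
 \qquad F\mapsto F\circ\Delta .
\end{equation}

A ring $B$ is \emph{seminormal}~\cite{Sw} if it is reduced and
$b^3=c^2$ implies $b=d^2$, $c=d^3$ for some $d\in B$. Fields,
integrally closed domains and the algebras $C(Y)$ are examples. We
call a $p|q$-homomorphism \emph{nondegenerate} if the elements
$D_{p,q}(\f,a)$, $a\in A$, generate the unit ideal of $B$. These
elements are resultants, so the condition says that positive and
negative points cancel nowhere on $\Spec B$.

\begin{thmC}
Let $A$ be any algebra and $p,q\geq0$.
\begin{enumerate}
\item[(i)] If $B$ is reduced, the map \eqref{corr} is injective. If
$B$ is seminormal, it is bijective.
\item[(ii)] For any $B$, a nondegenerate $p|q$-homomorphism has
exactly one preimage under~\eqref{corr}. It is, in exactly one way,
the difference of a $p$-homomorphism and a $q$-homomorphism.
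\end{enumerate}
\end{thmC}

For $q=0$ nondegeneracy is automatic and (ii) becomes the
Buchstaber--Rees theorem, which we use in the proof. As soon as both
$p$ and $q$ are positive, restrictions are needed.

\begin{thmD}
Let $p,q\geq1$.
\begin{enumerate}
\item[(i)] For $A=\kk[u,v]$, the map \eqref{corr} is injective only if
$B$ is reduced, and there is a finitely generated domain $B$ for which
it is not surjective.
\item[(ii)] For a finitely generated $A$, the map \eqref{corr} is
bijective for all $B$ if and only if $A\cong\kk$ or $A\cong\kk[t]$.
\end{enumerate}
\end{thmD}

Thus in Theorem~C(i) the hypothesis for injectivity is the exact one,
and the hypothesis for bijectivity cannot be weakened to `reduced'.
We do not claim that seminormality is necessary for each individual
$B$. The proofs are in the Appendix. At its end we show that the same
equations~\eqref{one} characterize virtual characters of
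noncommutative algebras.

\begin{thebibliography}{99}

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi.
Collective field theory, Calogero--Sutherland model and generalized
matrix models. \emph{Phys. Lett. B} 347 (1995), 49--55.

\bibitem{BR1} V.~M.~Buchstaber and E.~G.~Rees. The Gelfand map and
symmetric products. \emph{Selecta Math.} 8 (2002), 523--535.

\bibitem{BR2} V.~M.~Buchstaber and E.~G.~Rees. Rings of continuous
functions, symmetric products, and Frobenius algebras. \emph{Russian
Math. Surveys} 59 (2004), 125--145.

\bibitem{GK} I.~M.~Gelfand and A.~N.~Kolmogorov. On rings of
continuous functions on topological spaces. \emph{Dokl. Akad. Nauk
SSSR} 22 (1939), 11--15.

\bibitem{Go} I.~P.~Goulden. A differential operator for symmetric
functions and the combinatorics of multiplying transpositions.
\emph{Trans. Amer. Math. Soc.} 344 (1994), 421--440.

\bibitem{KVber} H.~M.~Khudaverdian and Th.~Th.~Voronov. Berezinians,
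exterior powers and recurrent sequences. \emph{Lett. Math. Phys.} 74
(2005), 201--228.

\bibitem{KV} H.~M.~Khudaverdian and Th.~Th.~Voronov. On generalized
symmetric powers and a generalization of
Kolmogorov--Gelfand--Buchstaber--Rees theory. \emph{Russian Math.
Surveys} 62 (2007), 623--625; with an appendix, arXiv:math/0612072.

\bibitem{KVshort} H.~M.~Khudaverdian and Th.~Th.~Voronov. A short
proof of the Buchstaber--Rees theorem. \emph{Phil. Trans. R. Soc. A}
369 (2011), 1334--1345.

\bibitem{KVsurvey} H.~M.~Khudaverdian and Th.~Th.~Voronov. On the
Buchstaber--Rees theory of ``Frobenius $n$-homomorphisms'' and its
generalization. arXiv:2002.02395.

\bibitem{Ma} I.~G.~Macdonald. \emph{Symmetric functions and Hall
polynomials}. 2nd ed., Oxford, 1995.

\bibitem{Mu} I.~M.~Musson. The Nullstellensatz for supersymmetric
polynomials. arXiv:1905.04163.

\bibitem{St} J.~R.~Stembridge. A characterization of supersymmetric
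polynomials. \emph{J. Algebra} 95 (1985), 439--444.

\bibitem{Sw} R.~G.~Swan. On seminormality. \emph{J. Algebra} 67
(1980), 210--229.

\bibitem{Ta} R.~Taylor. Galois representations associated to Siegel
modular forms of low weight. \emph{Duke Math. J.} 63 (1991), 281--332.

\end{thebibliography}

{\small

\section*{Appendix. Proofs of the theorems and a noncommutative extension}

We prove Theorem~A in \S\ref{s.one}, Theorems~B and~C(ii) in
\S\ref{s.split}, Theorem~C(i) in \S\ref{s.int}, and Theorem~D in
\S\S\ref{s.counter}--\ref{s.class}. Throughout, $\eps^2=0$ and $K$
denotes an algebraically closed field containing $\kk$.

\section{}\label{s.prelim}

We use the Buchstaber--Rees theorem in this form: for $q=0$ and any
$B$, the map $F\mapsto F\circ\Delta$ is a bijection from
$\Hom(S^pA,B)$ to the set of $p$-homomorphisms $A\to B$. The proof in
the appendix to~\cite{KV} works over $\kk$. Connectedness of $B$
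serves there only to obtain $\f(1)=p$, which is part of our
definition.

We also need two classical facts about a series $\sum\psi_nz^n=P/Q$,
where $P$ and $Q=\sum Q_jz^j$ have constant term $1$ and degrees
$\leq p$ and $\leq q$ (see~\cite{KVber} and \cite[I.3, Ex.~23]{Ma}).
First, $\sum_jQ_j\psi_{n-j}=0$ for $n>p$. Hence every column of the
Hankel matrix
\[
 H=(\psi_{p-q+1+i+j})_{i,j\geq0}
\]
is a combination of the first $q$, and all minors of $H$ of order
$q+1$ vanish. Second, $D_{p,q}$ is the resultant of the monic
polynomials $P^*(t)=t^pP(-1/t)$ and $Q^*(t)=t^qQ(-1/t)$. In
particular,
\[
 \rho_a:=D_{p,q}(\Delta,a)=\prod_{i,j}\bigl(a(x_i)-a(y_j)\bigr).
\]

As $\kk$ is infinite, the identities \eqref{all} and \eqref{one} imply
their polarizations. They therefore persist for the $C$-linear
extension $A\otimes C\to C$ of $\f$, for any $B$-algebra $C$.

Write $E=S^pA\otimes S^qA$ and $S=S^{p|q}A$, and let $T\subset S$ be
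the subalgebra generated by $\Delta(A)$. Primes denote the same
objects for $p-1|q-1$. For $p,q\geq1$ the map $\mu$ induces a
homomorphism $\pi\co S\to E'$ with $\pi\Delta=\Delta'$. Its image lies
in $S'$: the result of substituting $x_p=y_q=t$ and
$x_{p-1}=y_{q-1}=t'$ in an element of $S$ is independent of $t$ and
symmetric in $t,t'$. The kernel $J=\ker\pi=\ker\mu$ is an ideal of $E$
containing all $\rho_a$.

Finally, let $U$ be the quotient of the symmetric algebra of the
vector space $A$ by the relations~\eqref{all}. Homomorphisms $U\to B$
are the same as $p|q$-homomorphisms $A\to B$. The map $\Delta$
corresponds to a homomorphism $\theta\co U\to S$ with image $T$, and
\eqref{corr} is bijective for all $B$ exactly when $\theta$ is an
isomorphism.

\section{}\label{s.one}

Let $\Lambda=\kk[s_1,s_2,\dots]$ with $\deg s_n=n$, and let
$\Lambda_+$ be the ideal generated by all $s_n$. Define a linear map
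$\uu\co t\kk[t]\to\Lambda$ by $\uu(t^n)=s_n$. Stembridge's
theorem~\cite{St} says that the homomorphism
\[
 \Lambda\to S^{p|q}\kk[t],\qquad s_n\mapsto\sum x_i^n-\sum y_j^n,
\]
is surjective. Denote its kernel by $I_{p,q}$. Let $\ida_{p,q}$ be the
ideal generated by all $D_{p+1,q+1}(\uu,a)$ with $a\in t\kk[t]$.

\begin{prop}
$\ida_{p,q}=I_{p,q}$.
\end{prop}

\begin{proof}
By \S\ref{s.prelim}, $\ida_{p,q}\subset I_{p,q}$. For $b\in t\kk[t]$,
the substitution $s_n\mapsto\uu(b^n)$ takes $D_{p+1,q+1}(\uu,a)$ to
$D_{p+1,q+1}(\uu,a\circ b)$, so it preserves $\ida_{p,q}$. Taking
$b=ct$, $c\in\kk$, we see that $\ida_{p,q}$ is graded. Taking
$b=t+ct^{n+1}$ and extracting the term linear in $c$, we see that it
is stable under the derivations $L_n$, $n\geq1$, defined by
$L_ns_m=ms_{m+n}$. We first prove that
\begin{equation}\label{step}
 I_{p,q}=\ida_{p,q}+I_{p+1,q+1}.
\end{equation}

Let $\tilde E$ be the algebra of polynomials symmetric in
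$x_1,\dots,x_{p+1}$ and in $y_1,\dots,y_{q+1}$, and let
$\rho=\prod(x_i-y_j)\in\tilde E$. By Stembridge's theorem,
$M=I_{p,q}/I_{p+1,q+1}$ is the kernel of $\pi$ on
$S^{p+1|q+1}\kk[t]$, that is, $M=\rho\tilde E$. The class of
$D_{p+1,q+1}(\uu,t)$ is $\rho$, and $L_n$ acts on $M$ as
$\sum x_i^{n+1}\partial_{x_i}+\sum y_j^{n+1}\partial_{y_j}$. In
particular,
\[
 L_n\rho=\rho\sum_{i,j}\sum_{l=0}^nx_i^ly_j^{n-l}.
\]
Division by $\rho$ identifies $M/\Lambda_+M$ with the quotient of
$\tilde E$ in which the power sums of $x$ and of $y$ are equated.
Equivalently, all their elementary symmetric functions are equated.
This quotient is the algebra $\Lambda_\nu$ of symmetric polynomials in
$\nu=\min(p,q)+1$ variables. Regard $\Lambda_\nu$ as a quotient of the
algebra of symmetric functions $\kk[w_1,w_2,\dots]$, where the $w_n$
are the power sums, and put $\partial_n=\partial/\partial w_n$. Then
the action of $L_n$ on $M/\Lambda_+M$ is induced by
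\[
 \bar L_n=\sum_{m\geq1}mw_{m+n}\partial_m
 +\sum_{l=1}^{n-1}w_lw_{n-l}+(p+q+2)w_n .
\]
On $\kk[w_1,w_2,\dots]$ we have
\begin{multline*}
 \sum_{n\geq1}\bar L_n\circ n\partial_n=
 \sum_{m,n\geq1}\bigl(mn\,w_{m+n}\partial_m\partial_n
 +(m+n)w_mw_n\partial_{m+n}\bigr)\\
 +(p+q+2)\sum_{n\geq1}nw_n\partial_n .
\end{multline*}
The first sum on the right is twice the cut-and-join
operator.\footnote{Expressing this operator through Virasoro
generators is a device known from the Calogero--Sutherland model;
see~\cite{AMOS}.} The Schur function of a partition $\lambda$ is an
eigenvector of this sum, with eigenvalue $2\sum(j-i)$ summed over the
boxes $(i,j)$ of $\lambda$, where $i$ is the row~\cite{Go}. So the
eigenvalue of the whole operator is
\[
 \sum_{(i,j)\in\lambda}\bigl(2(j-i)+p+q+2\bigr).
\]
If $\lambda$ has at most $\nu$ rows, each summand is at least $2$. The
Schur functions of such $\lambda$ span $\Lambda_\nu$. Hence every
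homogeneous element of $\Lambda_\nu$ of positive degree lies in
$\sum_n\bar L_n\Lambda_\nu$, which means that
\[
 M=\kk\rho+\Lambda_+M+\sum_nL_nM.
\]
By induction on the degree, $\ida_{p,q}$ maps onto $M$. This
is~\eqref{step}.

Setting $y=0$ shows that $I_{p+r,q+r}$ vanishes in degrees $\leq p+r$.
The quotient $I_{p+r,q+r}/I_{p+r+1,q+r+1}$ begins in degree
$(p+r+1)(q+r+1)$. Hence $I_{p+1,q+1}$ vanishes in degrees less than
$(p+2)(q+2)$, and in these degrees $I_{p,q}$ and $\ida_{p,q}$ agree
by~\eqref{step}. Now expand $D_{p+2,q+2}(\uu,t)$ along its last row,
whose entries have positive degree. Up to sign, the cofactors are
minors of $H$ of order $q+1$, so they lie in $I_{p,q}$. Their degrees
are less than $(p+2)(q+2)$, so they lie in $\ida_{p,q}$. Thus
$D_{p+2,q+2}(\uu,t)\in\ida_{p,q}$, and by substitution
$\ida_{p+1,q+1}\subset\ida_{p,q}$. Iterating~\eqref{step} gives
$I_{p,q}=\ida_{p,q}+I_{p+r,q+r}$ for every $r$. In any fixed degree
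the last term is zero for large $r$.
\end{proof}

If $\f\co A\to B$ satisfies~\eqref{one} and $a\in A$, the homomorphism
$\Lambda\to B$, $s_n\mapsto\f(a^n)$, kills $\ida_{p,q}=I_{p,q}$. This
ideal contains all the determinants in~\eqref{all}, so Theorem~A is
proved.

\begin{coro}
For $A=\kk[t]$, the map $\theta$ is an isomorphism. For any $A$, the
sum of a $p|q$-homomorphism $\f$ and a $p'|q'$-homomorphism $\g$ is a
$(p+p')|(q+q')$-homomorphism.
\end{coro}

\begin{proof}
For $A=\kk[t]$, the algebra $U$ is the quotient of $\Lambda$ by an
ideal lying between $\ida_{p,q}$ and $I_{p,q}$. For the second claim,
the homomorphism $s_n\mapsto\f(a^n)+\g(a^n)$ factors through
$S^{p|q}\kk[t]\otimes S^{p'|q'}\kk[t]$, where the image of
$I_{p+p',q+q'}$ is zero.
\end{proof}

\section{}\label{s.split}

Let $\f\co A\to B$ be a $p|q$-homomorphism. Call $a\in A$
\emph{regular} if $D_{p,q}(\f,a)$ is invertible. As in the theory of
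pseudocharacters~\cite{Ta}, we shall extract a Cayley--Hamilton
identity from the equations. Here it has two coprime factors, and they
separate the positive part of $\f$ from the negative one.

\begin{prop}
If a regular element exists, then $\f=\f_+-\f_-$ for a unique
$p$-homomorphism $\f_+$ and a unique $q$-homomorphism $\f_-$.
\end{prop}

\begin{proof}
Replace $A$ by $A\otimes B$, so that $\f$ is $B$-linear. Let $a$ be
regular. The linear system $\sum_{j=0}^qQ_j\psi_{p+i-j}=0$,
$1\leq i\leq q$, with $Q_0=1$, has determinant $D_{p,q}(\f,a)$. So
there are unique $P_a,Q_a\in1+zB[z]$ of degrees $\leq p$ and $\leq q$
such that
\[
 Q_aR(\f,a,z)\equiv P_a\pmod{z^{p+q+1}}.
\]
If $c$ is the coefficient of $z^{p+q+1}$ in $Q_aR$, a column operation
gives $D_{p+1,q+1}=\pm cD_{p,q}$. Hence $c=0$, and the congruence
holds modulo $z^{p+q+2}$. Write $P=P_a$ and $Q=Q_a$. By
\S\ref{s.prelim}, the resultant of $P^*$ and $Q^*$ is $D_{p,q}(\f,a)$,
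so it is invertible.

For any $b\in A$, the element $a+\eps b$ is regular over $B[\eps]$.
Write $P_{a+\eps b}=P+\eps\dot P_b$ and $Q_{a+\eps b}=Q+\eps\dot Q_b$.
Taking logarithms in the congruence and comparing the coefficients of
$\eps$, we get
\begin{equation}\label{var}
 \f\Bigl(\frac{bz}{1+az}\Bigr)\equiv
 \frac{\dot P_b}{P}-\frac{\dot Q_b}{Q}\pmod{z^{p+q+2}}.
\end{equation}
Multiply by $PQ$. The right side becomes a polynomial of degree
$\leq p+q$, so the coefficient of $z^{p+q+1}$ gives
\begin{equation}\label{CH}
 \f\bigl(b\,P^*(a)Q^*(a)\bigr)=0\qquad\text{for all }b\in A.
\end{equation}
Replacing $b$ by $a^mb$ in~\eqref{CH}, we see that all higher
coefficients on the left vanish too. Thus \eqref{var} is an exact
equality.

Factor $A$ by the ideal $\{c\in A:\f(cA)=0\}$. Then $P^*(a)Q^*(a)=0$.
Choose $\alpha,\beta\in B[t]$ with $\alpha P^*+\beta Q^*=1$. The
element $e=\beta(a)Q^*(a)$ is an idempotent, and it is the only
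element satisfying
\[
 eP^*(a)=0,\qquad(1-e)Q^*(a)=0 .
\]
Put $\f_+(b)=\f(eb)$ and $\f_-(b)=-\f((1-e)b)$. By the last two
relations, $P\cdot\f_+(bz/(1+az))$ and $Q\cdot\f_-(bz/(1+az))$ are
polynomials without constant term, of degrees $\leq p$ and $\leq q$.
On pairs of such polynomials, the map $(G_1,G_2)\mapsto G_1Q-G_2P$ is
injective, since its determinant is the resultant up to sign.
Comparison with~\eqref{var} gives
\begin{equation}\label{parts}
 \f_+\Bigl(\frac{bz}{1+az}\Bigr)=\frac{\dot P_b}{P},\qquad
 \f_-\Bigl(\frac{bz}{1+az}\Bigr)=\frac{\dot Q_b}{Q}.
\end{equation}

Take $b=1$. Since $\f(1)=p-q$, we have
$R(\f,a+\eps,z)=(1+\eps z)^{p-q}R(\f,a,z')$ with $z'=z/(1+\eps z)$. By
uniqueness, $P_{a+\eps}=(1+\eps z)^pP(z')$ and
$Q_{a+\eps}=(1+\eps z)^qQ(z')$. The coefficients of $z$
in~\eqref{parts} now give $\f_+(1)=p$ and $\f_-(1)=q$.

Take $b=a$. Then $\dot P_a=z\,dP/dz$ and $\dot Q_a=z\,dQ/dz$, so
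\eqref{parts} equates logarithmic derivatives, and
\begin{equation}\label{PQ}
 R(\f_+,a,z)=P,\qquad R(\f_-,a,z)=Q.
\end{equation}

Now let $b$ be arbitrary, and repeat the construction for the regular
element $a+\tau b$ of $A[\tau]/(\tau^n)$ over $B[\tau]/(\tau^n)$. The
ideal to be factored out is already zero. The new idempotent is
congruent to $e$ modulo $\tau$. It therefore equals $e$, because
idempotents of a commutative ring that differ by a nilpotent coincide.
So the maps $\f_\pm$ are unchanged, and \eqref{PQ} gives
$\psi_m(\f_+,a+\tau b)\equiv0\pmod{\tau^n}$ for all $m>p$ and all $n$.
The coefficient of $\tau^m$ is $\psi_m(\f_+,b)$. Hence $\f_+$ is a
$p$-homomorphism, and in the same way $\f_-$ is a $q$-homomorphism.

For any decomposition of the required kind we must have
$R(\f_+,a+\eps b,z)=P_{a+\eps b}$. This determines $\f_+(b)$ and proves
uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{C(ii)}]
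The Proposition applies over each $B_a=B[D_{p,q}(\f,a)^{-1}]$. These
localizations cover $\Spec B$, and by uniqueness the decompositions
glue to a unique decomposition over $B$. By the Buchstaber--Rees
theorem, pairs $(\f_+,\f_-)$ are the same as homomorphisms $E\to B$.
Restriction to $S$ gives a preimage of $\f$. Conversely, let
$F\circ\Delta=\f$. As $\rho_aE\subset S$, the composite $S\to B_a$
extends to a homomorphism on $E$ by $G\mapsto F(\rho_aG)/F(\rho_a)$.
This extension gives a decomposition of $\f$ over $B_a$, so it is
determined by $\f$. Hence so is $F$.
\end{proof}

\begin{coro}
Every $p|q$-homomorphism $\f\co A\to K$ has the form
\[
 \f=\xi_1+\dots+\xi_{p-r}-\eta_1-\dots-\eta_{q-r},\qquad
 0\leq r\leq\min(p,q),
\]
where $\xi_i,\eta_j\co A\to K$ are homomorphisms and $\xi_i\neq\eta_j$
for all $i,j$. This expression is unique up to order.
\end{coro}

\begin{proof}
If $D_{p,q}(\f,a)=0$ for all $a$, then $p,q\geq1$ and $\f$ is a
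$(p-1)|(q-1)$-homomorphism by Theorem~A, so induction applies.
Otherwise $\f=\f_+-\f_-$ comes from a homomorphism $E\to K$. It extends
to $A^{\otimes(p+q)}$, which is integral over its ring of invariants
$E$. This gives the $\xi_i$ and $\eta_j$, and we cancel equal pairs.
Uniqueness holds because distinct homomorphisms $A\to K$ are linearly
independent.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{B}]
Apply Theorem~A and the Corollary with $\kk=\RR$ and $K=\CC$. A
homomorphism $C(X)\to\CC$ is real-valued: otherwise some $a$ would go
to $\sqrt{-1}$, although $1+a^2$ is invertible. By the
Gelfand--Kolmogorov theorem it is evaluation at a unique point.
Adding $r$ pairs of equal points, we see that our map is onto the set
of solutions. Uniqueness in the Corollary shows that it is injective.
It is continuous, its source is compact and its target is Hausdorff.
\end{proof}

\section{}\label{s.int}

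A tuple $(\xi;\eta)$ of $p-r$ and $q-r$ homomorphisms from $A$ to a
field defines a homomorphism $\ev_{\xi;\eta}$ on $S$: apply $\pi^r$ and
evaluate. It does not change if we permute the $\xi_i$, permute the
$\eta_j$, or delete a pair $\xi_i=\eta_j$. Hence it depends only on
$\ev_{\xi;\eta}\circ\Delta=\sum\xi_i-\sum\eta_j$.

\begin{prop}
\textup{(a)} Every homomorphism $S\to K$ is of the form
$\ev_{\xi;\eta}$.

\textup{(b)} The algebra $S$ is integral over $T$.
\end{prop}

\begin{proof}
We prove both claims, for all $A$, by induction on $\min(p,q)$. If
$pq=0$, then $S=E=T$, since $S^nA$ is spanned by the elements
$a^{\otimes n}$, which are polynomials in the power sums. In this case
(a) follows by extending to $A^{\otimes(p+q)}$. Let $p,q\geq1$.

(a) We distinguish two cases, as Musson~\cite{Mu} does for one
variable. Let $F\co S\to K$. If $F(j)\neq0$ for some $j\in J$, then
$F$ extends to $E$ by $G\mapsto F(jG)/F(j)$, and further to
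$A^{\otimes(p+q)}$. If $F(J)=0$, then $F$ factors through $\pi(S)$. We
have $T'\subset\pi(S)\subset S'$, and $S'$ is integral over $T'$. So
the homomorphism extends to $S'$, and (a) for $S'$ applies.

(b) Suppose that $G\in S$ is not integral over $T$. Since $G$ involves
finitely many elements of $A$, we may assume that $A$ is finitely
generated. The induction hypothesis has the following consequence.
\begin{quote}
$(*)$ Let $\sum\xi_i-\sum\eta_j$ take values in a valuation ring
containing $\kk$. If $r>0$, or if $\xi_i=\eta_j$ for some $i,j$, then
$\ev_{\xi;\eta}(G)$ lies in this ring.
\end{quote}
Indeed, $\ev_{\xi;\eta}$ then factors through $S'$, which is integral
over $T'$.

The values at $G$ of monic polynomials over $T$ form a multiplicative
set without zero. A prime ideal disjoint from it gives $F\co S\to K$
such that $F(G)$ is not integral over $F(T)$. Hence there is a
valuation ring $V$ of $K$ with $F(T)\subset V$ and $F(G)\notin V$. By
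(a) and $(*)$, $F=\ev_{\xi;\eta}$ with $r=0$.

Among the values of all $\xi_i,\eta_j$ on a finite set of generators
of $A$, choose one, $c$, such that the others lie in $cV$. Then
$c\notin V$, since $F(G)\notin V$. All $\xi_i,\eta_j$ take values in
the valuation ring $W=V[c]$. Its maximal ideal $\idn$ is contained in
$V$, and $\bar V=V/\idn$ is a valuation ring of the field $L=W/\idn$.
Denoting reduction modulo $\idn$ by a bar, we have
\[
 L=\bar V[\bar c]\neq\bar V,\qquad
 \ev_{\bar\xi;\bar\eta}(G)\notin\bar V .
\]
The map $\bar\f=\sum\bar\xi_i-\sum\bar\eta_j$ takes values in
$\bar V$. By $(*)$, no $\bar\xi_i$ equals any $\bar\eta_j$. So
$\bar\f=\sum_{l=1}^mn_l\zeta_l$, where the $\zeta_l$ are all the
distinct maps among the $\bar\xi_i,\bar\eta_j$, and the $n_l$ are
nonzero integers. By linear independence, there are
$a_1,\dots,a_m\in A$ with $\det\bigl(n_l\zeta_l(a_h)\bigr)\neq0$. For
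every $a\in A$,
\[
 \sum_ln_l\zeta_l(a_h)\,\zeta_l(a)=\bar\f(a_ha)\in\bar V,\qquad
 h=1,\dots,m.
\]
Let $\gamma\neq0$ be a common denominator of the entries of the
inverse matrix. Then $\gamma\zeta_l(a)\in\bar V$ for all $l$ and $a$.
In particular, $\gamma\bar c^{\,n}\in\bar V$ for all $n\geq0$. Thus
$L=\gamma L\subset\bar V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{C(i)}]
By (a) and the Corollary of \S\ref{s.split}, the map \eqref{corr} is
bijective for $B=K$. A reduced algebra embeds in a product of such
fields, which proves injectivity.

Let $B$ be seminormal. A $p|q$-homomorphism $\f$ makes $B$ a
$U$-algebra; put $\tilde B=(B\otimes_US)_{\mathrm{red}}$. By (b),
$\tilde B$ is integral over $B$. By the case of fields, every
homomorphism $B\to K$ has exactly one extension to $\tilde B$. Take
for $K$ the algebraic closures of the residue fields of $B$. We see
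that $\Spec\tilde B\to\Spec B$ is bijective and, as the characteristic
is zero, that all residue field extensions are trivial. Since $B$ is
reduced, the map $B\to\tilde B$ is injective.

Swan~\cite[\S2]{Sw} proved that if $B\subsetneq\tilde B$ is an
integral extension, bijective on spectra and trivial on residue
fields, then some $d\in\tilde B\setminus B$ has $d^2,d^3\in B$. In our
case seminormality would give $d_0\in B$ with $d_0^2=d^2$ and
$d_0^3=d^3$. Then $(d-d_0)^3=0$, so $d=d_0$, a contradiction. Hence
$\tilde B=B$, and $S\to\tilde B$ is a preimage of $\f$.
\end{proof}

\section{}\label{s.counter}

In this section and the next, $p,q\geq1$. The obstruction to
injectivity comes from differential forms that are not exact. Fix
homomorphisms $\xi,\eta\co A\to\kk$. For $G\in S$, consider
\[
 G(x,\xi,\dots,\xi;\,y,\eta,\dots,\eta)\in A\otimes A .
\]
Its restriction to $x=y$ is a constant $F_0(G)$. Subtracting this
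constant, we get an element of $I=\ker(A\otimes A\to A)$. Let
$\omega(G)$ be its class in $I/I^2=\Omega^1_A$. Then $F_0$ is a
homomorphism, and
\[
 \omega(GG')=F_0(G)\omega(G')+F_0(G')\omega(G),\qquad
 \omega(\Delta(a))=da .
\]
In particular, $\omega(T)\subset dA$. For $a,b\in A$, the element
$G=\rho_a\cdot\bigl(\sum_ib(x_i)-(p-1)\xi(b)\bigr)$ lies in $J$, and
\begin{equation}\label{form}
 \omega(G)=b\,\bigl(\xi(a)-a\bigr)^{p-1}\bigl(a-\eta(a)\bigr)^{q-1}
 \bigl(\xi(a)-\eta(a)\bigr)^{(p-1)(q-1)}\,da .
\end{equation}

\begin{proof}[Proof of Theorem~\textup{D(i)}]
Let $A=\kk[u,v]$, $a=u$, $b=v$, and let $\xi,\eta$ be the points
$(0,0)$ and $(1,0)$. Then \eqref{form} is $v\,h(u)\,du$ with $h\neq0$,
which is not closed. Choose a linear functional $\ell$ on $\Omega^1_A$
with $\ell(dA)=0$ and $\ell(\omega(G))=1$. A non-reduced $B$ contains
an element $\eps\neq0$ with $\eps^2=0$. The homomorphisms $F_0$ and
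$F_0+\eps\,\ell\circ\omega$ from $S$ to $B$ are distinct and agree on
$\Delta(A)$.

Next, $T$ is a graded subalgebra of the polynomial ring
$C=A^{\otimes(p+q)}$, and $G\notin T$ is homogeneous of degree $pq+1$.
Let $B$ be spanned by $T$ and all monomials of degree $>pq+1$. It is a
subalgebra of finite codimension in $C$, hence a finitely generated
domain, and $G\notin B$. Suppose that the $p|q$-homomorphism
$\Delta\co A\to B$ has a preimage $F\co S\to B$. Since \eqref{corr} is
injective for $C$, the map $F$ is the inclusion of $S$ in $C$. Then
$G\in B$, a contradiction.
\end{proof}

\begin{Rem}
In~\cite{KV} a $p|q$-homomorphism is first defined by rationality of
$R$, and \eqref{all} is given as a reformulation. Over a ring one
cannot insist on $R=P/Q$ with $P,Q\in1+zB[z]$, because $\Delta$ itself
would be excluded: for $A=\kk[t]$ and $p=q=1$ we have
$R(\Delta,t,z)=(1+xz)/(1+yz)$ and $y\notin S$. Theorem~C covers maps
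of this narrower class in any case. In both counterexamples above, $R$
is a ratio of polynomials over $B$ of degrees $\leq p$ and $\leq q$; in
the second one, multiply the numerator and the denominator by a
monomial of degree $pq+2$.
\end{Rem}

\section{}\label{s.class}

We prove Theorem~D(ii). For $A=\kk$ we have $U=S=\kk$, and the case
$A=\kk[t]$ was settled in \S\ref{s.one}. Conversely, let $A$ be
finitely generated and let $\theta$ be an isomorphism. The formation
of $U$ and $S$ commutes with extension of $\kk$, and the affine line
has no nontrivial forms in characteristic zero. So we may assume that
$\kk$ is algebraically closed.

\emph{The spectrum of $A$ is connected.} Take a homomorphism
$\xi\co A\to\kk$ and a linear functional $\varphi$ with
$\varphi(1)=0$, and put $\f=(p-q)\xi+\eps\varphi\co A\to\kk[\eps]$.
Modulo $\eps$, the characteristic function $(1+\xi(a)z)^{p-q}$ is a
ratio of polynomials of degrees $\leq p-1$ and $\leq q-1$, so $H$ has
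rank at most $q-1$. Its minors of order $q+1$ therefore vanish over
$\kk[\eps]$, and $\f$ is a $p|q$-homomorphism. If $e\neq0,1$ is an
idempotent, we can take $\varphi(e)=1$. But $\Delta(e)$ is a root of
$\prod_{j=-q}^p(t-j)$, and all roots of this polynomial in $\kk[\eps]$
lie in $\kk$. So $\f$ would have no preimage.

\emph{If $A$ has positive Krull dimension, then $A\cong\kk[t]$.} Since
$S=T$, the forms~\eqref{form} lie in $dA$ for all $a,b,\xi,\eta$. Their
linear span is an $A$-submodule $M\subset\Omega^1_A$. Given a closed
point $\zeta$, choose $\xi,\eta$ so that the three points are
distinct. If $a$ takes distinct values at them, then \eqref{form}
shows that $da$ lies in the localization $M_\zeta$. Such elements $a$
span $A$. Hence $M=\Omega^1_A$, and so $\Omega^1_A=dA$. It follows that
$da\wedge db=d(a\,db)=0$ for all $a,b$, so all cotangent spaces have
dimension $\leq1$. The local ring at a closed point is then either a
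discrete valuation ring or Artinian, and the latter is excluded by
connectedness. Thus $\Spec A$ is a smooth connected affine curve. If
it has genus $g$ and $s\geq1$ points at infinity, then
$\dim\Omega^1_A/dA=2g+s-1$. So $g=0$, $s=1$ and $A\cong\kk[t]$.

It remains to exclude a local Artinian $A$ with maximal ideal
$\idm\neq0$. There are two cases.

\emph{If $\dim\idm/\idm^2\geq2$, then $\theta$ is not surjective.}
Choose $u,v\in\idm$ independent modulo $\idm^2$, and functionals
$\partial_u,\partial_v$ on $A$ that are dual to them and vanish on
$\kk+\idm^2$. Let $\sigma\neq0$ belong to the last nonzero power of
$\idm$; if $\idm^2=0$, take $\sigma=u$. Put
\[
 G=\sum_{i,j}\bigl(u(x_i)v(y_j)-v(x_i)u(y_j)\bigr)
 \prod_{i'\neq i}\sigma(x_{i'})\prod_{j'\neq j}\sigma(y_{j'}).
\]
Since $\sigma\idm=0$, we have $\mu(G)=0$, so $G\in S$. Let
$\Theta\co A^{\otimes(p+q)}\to A^{\otimes(p+q-2)}$ apply the functional
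$\partial_u\otimes\partial_v-\partial_v\otimes\partial_u$ to the
factors $x_1,y_1$. This functional kills every product of $n$ elements
$a(x_1)-a(y_1)$ with $a\in\idm$: for $n\neq2$ both of its terms vanish,
and for $n=2$ they cancel. Hence $\Theta(T)=0$. On the other hand,
$\Theta(G)=c\,\sigma^{\otimes(p+q-2)}$, where $c=2$ if $\idm^2\neq0$
and $c=p+q$ if $\idm^2=0$. So $G\notin T$.

\emph{If $A=\kk[t]/(t^n)$ with $n\geq2$, then $\theta$ is not
injective.} We have $\Delta(t)^N=0$ for $N=(p+q)(n-1)+1$, so it
suffices to find a $p|q$-homomorphism with $\f(t)^N\neq0$. Let $C$ be
the quotient of $S^{1|1}\kk[t]=\kk+(x-y)\kk[x,y]$ by the ideal
generated by all $x^m-y^m$ with $m\geq n$. Then $\g(t^m)=x^m-y^m$
defines a $1|1$-homomorphism $A\to C$. We claim that
$(x-y)^{2n-1}\neq0$ in $C$. Otherwise, taking homogeneous components,
\[
 (x-y)^{2n-1}=c\,(x^{2n-1}-y^{2n-1})+(x-y)h,
\]
where $c\in\kk$ and $h$ lies in the ideal of $\kk[x,y]$ generated by
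the $x^m-y^m$, $m\geq n$. Reduction modulo $(x-y)^2$ gives $c=0$. Then
$(x-y)^{2n-2}=h\in(x^n,y^n)$, which is false because of the monomial
$x^{n-1}y^{n-1}$. By the Corollary of \S\ref{s.one},
\[
 \f(a)=\g(a)+\sum_{i=2}^pa(x_i)-\sum_{j=2}^qa(y_j)
\]
is a $p|q$-homomorphism $A\to C\otimes A^{\otimes(p+q-2)}$. The
coefficient of $(t^{n-1})^{\otimes(p+q-2)}$ in $\f(t)^N$ is a nonzero
scalar multiple of $(x-y)^{2n-1}$. This completes the proof of
Theorem~D.

\section{}

Finally, let $A$ be an associative unital $K$-algebra, not necessarily
commutative; a group algebra is an example. For $q=0$ the following
statement is Taylor's theorem on pseudocharacters~\cite{Ta}.

\begin{prop}
A $K$-linear map $\f\co A\to K$ with $\f(ab)=\f(ba)$
satisfies~\eqref{one} if and only if it is the difference of the
characters of two representations of dimensions $p-r$ and $q-r$, for
some $r\geq0$.
\end{prop}

\begin{proof}
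The `if' part follows from \S\ref{s.prelim}. For the converse, decrease
$p$ and $q$ together until a regular element exists, and factor out
the two-sided ideal $\{c:\f(cA)=0\}$. The derivation of~\eqref{CH} used
only~\eqref{one} and the formula
$\f((a+\eps b)^n)=\f(a^n)+n\eps\f(ba^{n-1})$, which remains true. So
$1,a,\dots,a^{p+q}$ are linearly dependent for regular $a$. The same
holds for every $a$, because on a line through a regular element this
is a closed condition and regular elements are dense.

Thus $A$ is algebraic over $K$. Its Jacobson radical is therefore nil,
and its simple modules have only scalar endomorphisms. By the
Corollary of \S\ref{s.split}, applied to $K[a]$, the map $\f$ vanishes
on nilpotent elements. Hence the radical is zero. If pairwise
non-isomorphic simple modules had total dimension greater than $p+q$,
the density theorem would give an element with $p+q+1$ distinct
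eigenvalues, which is impossible. So $A$ is a finite product
$\prod\Mat(d_l,K)$, and $\f=\sum n_l\tr_l$ with $n_l\in K$. Apply the
same Corollary to the subalgebra of diagonal matrices. It shows that
the $n_l$ are integers, with $\sum_{n_l>0}n_ld_l=p-r$ and
$\sum_{n_l<0}|n_l|d_l=q-r$ for some $r\geq0$.
\end{proof}

}

\end{document}
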